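\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\EXT}{\mathsf{EXT}}
\newcommand{\EXTp}{\mathsf{EXT^{p}}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the optimal bounds for\\ single-source Kolmogorov extractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bienvenu, Csima and Harrison-Trainor showed that $k$ total computable transformations can raise the rate of randomness of strings from $\alpha$ to $\beta>\alpha$ exactly when $\beta<k\alpha/(1+(k-1)\alpha)$. The hard part of their proof is to exclude equality. We give a short, self-contained proof of the whole theorem. Equality is excluded by a double count in one bipartite graph, for all $k$ at once and whether or not $\alpha$ and $\beta$ are computable. We also recover the companion theorem for partial transformations.
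\end{abstract}

\section{Introduction}

Let $C(x)$ be the plain Kolmogorov complexity of a binary string $x$. The ratio $C(x)/|x|$ is the \emph{rate of randomness} of $x$, and a \emph{Kolmogorov extractor} is an algorithm meant to increase this rate. No computable function does so on all inputs. Fortnow, Hitchcock, Pavan, Vinodchandran and Wang~\cite{FHPVW} found that the task becomes possible if the algorithm may propose a constant number of strings, only one of which has to be good. Any positive rate $\alpha$ can then be raised to any rate $\beta<1$. Zimand~\cite{Zim11}, using a result of Vereshchagin and Vyugin~\cite{VV}, showed that a fixed number of proposals keeps $\beta$ away from~$1$.

The exact trade-off was determined by Bienvenu, Csima and Harrison-Trainor~\cite{BCH}, in the following terms.

\begin{definition}\label{def:ext}
Let $k\geq1$. A pair $(\alpha,\beta)\in[0,1]^2$ belongs to $\EXT(k)$ if there are a computable injection $f:\N\to\N$, total computable functions $\Gamma_1,\dots,\Gamma_k$ on strings, and $d\in\N$ such that, for every $n$ and every $x$ of length $f(n)$, the outputs $\Gamma_i(x)$ have length $n$ and
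\[
C(x)\geq\alpha f(n)+d\quad\Longrightarrow\quad C(\Gamma_i(x))\geq\beta n-d\ \text{ for some } i.
\]
\end{definition}

\begin{theorem}[Bienvenu, Csima and Harrison-Trainor]\label{thm:total}
$(\alpha,\beta)\in\EXT(k)$ if and only if
\[
\beta\leq\alpha\qquad\text{or}\qquad\beta<\frac{k\alpha}{1+(k-1)\alpha}.
\]
\end{theorem}

This is \cite[Theorem 1.7]{BCH} with its cases merged. For $k=1$ the fraction equals $\alpha$, and for $k\geq2$ the first alternative adds only the points $(0,0)$ and $(1,1)$.

Our goal is a simpler proof of this theorem. The only earlier proof we know is the original one, and most of its work concerns the boundary $\beta=k\alpha/(1+(k-1)\alpha)$. For computable $\alpha,\beta$, it uses a lemma on hypergraphs \cite[Lemma 3.12]{BCH} that is proved by induction on $k$. The base case prunes a multigraph, splits into cases according to its degrees, and analyses a random set of vertices with the Chernoff bound and the Poisson limit theorem. Noncomputable $\alpha,\beta$ need a second argument, which goes through partial extractors and an estimate of $f(n)$ to within $\sqrt n$ \cite[Section 4]{BCH}.

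Two observations replace all of this. First, if we group the possible values of the last $k-1$ outputs into cells, an extractor gives an ordinary bipartite graph with a forbidden complete bipartite subgraph. The double count of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} then applies directly (Lemma~\ref{lem:key}). Second, to refute an extractor it is enough to look at lengths $n$ that are powers of~$2$. Such an $n$ is determined by $\lfloor\beta n\rfloor$ and $O(1)$ further bits, even when $\beta>0$ is not computable (Lemma~\ref{lem:sparse}).

We keep from \cite{BCH} the plan of counting the inputs whose outputs all lie in a small set, and the use of a random construction, with the same input length, for the positive direction. Lemma~\ref{lem:key} is related to the problem of finding small subgraphs of large average degree. When there are no repeated edges, nearly optimal bounds for that problem were obtained, by much longer arguments, by Janzer, Sudakov and Tomon~\cite{JST} for graphs and by Kuang and Wang~\cite{KW} for hypergraphs. We do not use those results.

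One may also allow the $\Gamma_i$ to be partial. Let $\EXTp(k)$ be the resulting set of pairs, where the conditions of Definition~\ref{def:ext} now refer to those outputs $\Gamma_i(x)$ that are defined.

\begin{theorem}[Bienvenu, Csima and Harrison-Trainor]\label{thm:partial}
$(\alpha,\beta)\in\EXTp(k)$ if and only if either $(\alpha,\beta)\in\EXT(k)$, or $\alpha,\beta$ are computable and $\beta=k\alpha/(1+(k-1)\alpha)$.
\end{theorem}

This is \cite[Theorem 1.10]{BCH}.\footnote{The arXiv version prints $\alpha\leq\beta$ for $\beta\leq\alpha$ in the case $k=1$; its Section 4 has $\EXTp(1)=\EXT(1)$.} We prove it in Section~\ref{sec:partial}. The proof of Theorem~\ref{thm:total} is contained in Sections~\ref{sec:kolm} and~\ref{sec:total}.

\section{Kolmogorov Complexity}\label{sec:kolm}

We use only the definition of $C$ by an optimal machine (see \cite{LV}). Logarithms are in base~$2$. Counting programs gives the following.

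\begin{fact}\label{fact:count}
For $b\in\N$, fewer than $2^b$ strings have complexity less than $b$.
\end{fact}

Conversely, a member of a small c.e.\ set is described by its position in the enumeration. If the set depends on $n$, this normally costs $O(\log n)$ further bits. For powers of~$2$ we can avoid that cost by the standard device of reading a parameter off the length of a description, as in \cite[Proposition 2.2]{BCH}.

\begin{lemma}\label{lem:sparse}
Let $\varepsilon>0$, and let $U_{n,b}$, for $0\leq b\leq n$, be uniformly c.e.\ sets of strings with $|U_{n,b}|=O(2^b)$. There is $c\in\N$ such that $C(y)\leq b+c$ whenever $y\in U_{n,b}$, $n$ is a power of~$2$, and $\varepsilon n\leq b\leq n$.
\end{lemma}

\begin{proof}
The interval $[b,b/\varepsilon]$ contains $n$, and contains at most $1+\log(1/\varepsilon)$ powers of~$2$. So for suitable constants $c_1,c_2$ we can write the rank of $n$ among the powers of~$2$ that are at least $b$ on exactly $c_1$ bits, followed by the position of $y$ in the enumeration of $U_{n,b}$ on exactly $b+c_2$ bits. A decoder reads $b$ off the total length, then finds $n$, and then~$y$.
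\end{proof}

\section{\texorpdfstring{Characterization of $\EXT$}{Characterization of EXT}}\label{sec:total}

When $\beta\leq\alpha$, the identity function shows that $(\alpha,\beta)\in\EXT(k)$. For the rest of the paper, put
\[
\rho=k-(k-1)\beta\geq1.
\]
The inequality $\beta<k\alpha/(1+(k-1)\alpha)$ is equivalent to $\beta<\alpha\rho$, and likewise with equality. Theorem~\ref{thm:total} therefore follows from Theorems~\ref{thm:pos} and~\ref{thm:neg} below.

\subsection{Translating the problem: boxes}

Let $Y=\{0,1\}^n$, consider a map $\Gamma=(\Gamma_1,\dots,\Gamma_k):\{0,1\}^{f(n)}\to Y^k$, and let $b$ be an integer with $0\leq b\leq n$. We always write
\[
M=2^{f(n)},\qquad K=2^b,\qquad q=2^{n-b}.
\]
Thus there are $M$ inputs, and $|Y|=qK$.

\begin{definition}
A \emph{box} is a product $A_1\times\dots\times A_k$ of subsets of $Y$, called its \emph{sides}, each of size at most $K$. Its \emph{load} is the number of inputs that $\Gamma$ maps into it. We write $L$ for the maximum load of a box.
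\end{definition}

The images of any $K$ or fewer inputs fit in one box, and $Y^k$ can be partitioned into $q^k$ boxes. Hence
\begin{equation}\label{eq:trivial}
L\geq\min(M,K)\qquad\text{and}\qquad M\leq q^kL.
\end{equation}
For an extractor we also have an upper bound on $L$.

\begin{proposition}\label{prop:load}
Let $\beta>0$, and let $f$, $\Gamma$ and $d$ witness that $(\alpha,\beta)\in\EXT(k)$. There is $a\in\N$ such that, with $b=\lfloor\beta n\rfloor-a$, we have $L=O(M^\alpha)$ as $n\to\infty$ through the powers of~$2$.
\end{proposition}

\begin{proof}
Given any $n$ and $b\leq n$, we can compute a box of maximum load. Let $U_{n,b}$ be the union of its sides, so that $|U_{n,b}|\leq k2^b$. Take $c$ from Lemma~\ref{lem:sparse} with $\varepsilon=\beta/2$, and put $a=c+d+1$. If $n$ is a large power of~$2$ and $b=\lfloor\beta n\rfloor-a$, then every $y\in U_{n,b}$ has $C(y)\leq b+c<\beta n-d$. So each of the $L$ inputs mapped into the box has complexity less than $\alpha f(n)+d$, and Fact~\ref{fact:count} gives $L<2^{d+1}M^\alpha$.
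\end{proof}

\subsection{The positive case: random maps}

\begin{theorem}\label{thm:pos}
If $\beta<\alpha\rho$, then $(\alpha,\beta)\in\EXT(k)$.
\end{theorem}

\begin{proof}
The hypothesis is strict and forces $\beta<1$, so after increasing $\beta$ slightly we may assume that it is rational. Let $f(n)=\lfloor\rho n\rfloor$ and $b=\lfloor\beta n\rfloor$. Then $f$ is computable and strictly increasing. Also $f(n)\leq kn-(k-1)b$, that is, $M\leq Kq^k$.

Choose the $M$ values of $\Gamma$ in $Y^k$ uniformly and independently. The maximum load is attained on one of the at most $2^{knK}$ boxes whose sides have size exactly $K$. Each input falls in a given such box $B$ with probability $q^{-k}$. Summing over these boxes,
\[
\mathbb{E}\,2^L\leq\sum_B\mathbb{E}\,2^{\mathrm{load}(B)}\leq2^{knK}(1+q^{-k})^M\leq2^{knK}e^K.
\]
So some $\Gamma$ has $L\leq(kn+2)K$. For each $n$ we use the first such map, found by exhaustive search. On lengths outside the range of $f$ we output the empty string.

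Call an input \emph{bad} if all its outputs have complexity less than $b$. By Fact~\ref{fact:count}, the bad inputs of length $f(n)$ are mapped into a single box, so there are at most $(kn+2)2^b$ of them. They can be enumerated given $n$, so they have complexity at most $\beta n+O(\log n)$. Since $\beta<\alpha\rho$, there is a constant $d\geq1$ such that every bad input has complexity less than $\alpha f(n)+d$. Every other input has an output of complexity at least $b\geq\beta n-d$.
\end{proof}

\subsection{The negative case: a double count}

If $L=O(K)$, then \eqref{eq:trivial} gives $M=O(Kq^k)$. The next lemma improves this by a power of $q$ when $k\geq2$. This gain is what excludes the boundary.

\begin{lemma}\label{lem:key}
Let $k\geq2$, and let $t$ be a positive integer dividing $K$. If $L<tK$, then
\[
M\leq3t^kKq^{k-1/t}.
\]
\end{lemma}

\begin{proof}
Cut $Y$ into $tq$ blocks of size $K/t$, and call a product of $k-1$ blocks a \emph{cell}. The cells partition $Y^{k-1}$, and there are $Q=(tq)^{k-1}\geq tq$ of them. Form a bipartite graph by joining $y\in Y$ to a cell $Z$ if at least one input is mapped into $\{y\}\times Z$. Let $h$ be its number of edges.

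If a cell $Z$ has $s$ neighbours, then the inputs mapped into $Y\times Z$ fall in $\lceil s/K\rceil$ boxes of the form $A\times Z$, so there are at most $t(s+K)$ of them. Summing over the cells gives
\begin{equation}\label{eq:edges}
M\leq t(h+KQ).
\end{equation}

Next, any $t$ distinct cells $Z_1,\dots,Z_t$ have fewer than $K$ common neighbours. Indeed, if $A$ were a set of $K$ common neighbours, at least $tK$ inputs would be mapped into $A\times(Z_1\cup\dots\cup Z_t)$. This set lies in a box, since a union of $t$ blocks has size at most $K$, and this contradicts $L<tK$.

Now count the tuples $(y,Z_1,\dots,Z_t)$ in which $Z_1,\dots,Z_t$ are distinct neighbours of $y$. We get
\[
\sum_{y\in Y}\max(\deg y-t,\,0)^t\leq KQ^t.
\]
As $|Y|=qK$, convexity shows that the average of $\deg y-t$ over $Y$ is at most $Qq^{-1/t}$. Hence $h\leq qK(t+Qq^{-1/t})\leq KQ(1+q^{1-1/t})$. By \eqref{eq:edges}, $M\leq3tKQq^{1-1/t}=3t^kKq^{k-1/t}$.
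\end{proof}

\begin{theorem}\label{thm:neg}
If $\alpha<\beta$ and $(\alpha,\beta)\in\EXT(k)$, then $\beta<\alpha\rho$.
\end{theorem}

\begin{proof}
Let $n\to\infty$ through the powers of~$2$, with $b$ as in Proposition~\ref{prop:load}. Then
\[
K=\Theta(2^{\beta n}),\qquad Kq^k=\Theta(2^{\rho n}),\qquad L=O(M^\alpha).
\]
Since $f$ is injective, $M\to\infty$. Since $\alpha<1$, eventually $L<M$, and then $L\geq K$ by \eqref{eq:trivial}. Again by \eqref{eq:trivial}, $L=O(M^\alpha)=O((q^kL)^\alpha)$. Dividing by $K^{1-\alpha}L^\alpha$, we obtain
\begin{equation}\label{eq:squeeze}
1\leq(L/K)^{1-\alpha}=O\bigl((Kq^k)^\alpha/K\bigr)=O\bigl(2^{(\alpha\rho-\beta)n}\bigr).
\end{equation}
Therefore $\beta\leq\alpha\rho$.

Suppose that $\beta=\alpha\rho$. As $\beta>\alpha$, we have $\alpha>0$ and $\rho>1$, so $k\geq2$ and $0<\beta<1$. In particular $K$ and $q$ tend to infinity. By \eqref{eq:squeeze}, $L=O(K)$, so Lemma~\ref{lem:key} applies for all large $n$ with $t$ a fixed power of~$2$. It gives $M=o(Kq^k)=o(2^{\rho n})$. But then
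\[
K\leq L=O(M^\alpha)=o(2^{\beta n})=o(K),
\]
a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:total}.

\section{\texorpdfstring{Characterization of $\EXTp$}{Characterization of EXTp}}\label{sec:partial}

Since $\EXT(k)\subseteq\EXTp(k)$, Theorem~\ref{thm:partial} follows from Theorem~\ref{thm:total} together with Theorems~\ref{thm:pneg} and~\ref{thm:ppos} below. We keep the notation $Y,M,K,q$.

For partial functions we can no longer compute a box of maximum load. Say that a set $U\subseteq Y$ \emph{traps} an input if it contains all the defined outputs of that input. The next lemma replaces \eqref{eq:trivial}. It is a version of \cite[Lemma 4.1]{BCH}, with the greedy procedure replaced by a maximal choice. Both kinds of argument appear in \cite[Theorem 1]{Zim10}, the greedy one following \cite{VV}.

\begin{lemma}\label{lem:trap}
Let $f$ be computable, and let $\Gamma_1,\dots,\Gamma_k$ be partial computable functions whose defined outputs on inputs of length $f(n)$ have length $n$. There are uniformly c.e.\ sets $U_{n,b}\subseteq Y$ of size $O(2^b)$ such that the number $T$ of inputs trapped by $U_{n,b}$ satisfies
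\[
T\geq\min(M,K)\qquad\text{and}\qquad M\leq(2q)^kT.
\]
\end{lemma}

\begin{proof}
Enumerate into $U_{n,b}$ all outputs of the first $\min(M,K)$ inputs. This gives the first inequality.

For $0\leq j\leq k$ and $V\subseteq Y$, let $S_j(V)$ be the set of inputs $x$ such that $\Gamma_i(x)$ is defined and lies in $V$ for at least $j$ indices $i$. Call $V$ \emph{$j$-good} if $|V|\leq jK$ and $|S_j(V)|\geq M/(2q)^j$. This is a c.e.\ property, and the empty set is $0$-good. For each $j$ in parallel, search for a $j$-good set, and add the elements of the first one found to $U_{n,b}$. In all, $U_{n,b}$ receives $O(K)$ strings.

Let $j$ be the largest index whose search succeeds, and let $V$ be the set found. If $j=k$, then $V$ traps all of $S_j(V)$. If $j<k$, then $V$ traps at least half of $S_j(V)$. For otherwise, cut $Y$ into $q$ parts of size $K$. At least $|S_j(V)|/(2q)$ members of $S_j(V)$ would have an output in $A\setminus V$ for one and the same part $A$, and $V\cup A$ would be $(j+1)$-good. In both cases $T\geq M/(2q)^k$.
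\end{proof}

\begin{theorem}\label{thm:pneg}
If $\alpha<\beta$ and $(\alpha,\beta)\in\EXTp(k)$, then $\beta\leq\alpha\rho$. If equality holds, then $\alpha$ and $\beta$ are computable.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:sparse}, with $\varepsilon=\beta/2$, to the sets of Lemma~\ref{lem:trap}. Let $n\to\infty$ through the powers of~$2$, with $b=\lfloor\beta n\rfloor-c-d-1$. A trapped input has no output of complexity at least $\beta n-d$, so its own complexity is less than $\alpha f(n)+d$. Thus $T=O(M^\alpha)$. We also have $T\geq\min(M,K)$ and $M=O(q^kT)$. These are the only properties of $L$ used to derive \eqref{eq:squeeze}, so \eqref{eq:squeeze} holds with $T$ in place of $L$. Hence $\beta\leq\alpha\rho$.

If $\beta=\alpha\rho$, then $\alpha>0$ and $k\geq2$ as before, and $T=\Theta(K)=\Theta(2^{\alpha\rho n})$. The bounds $T=O(M^\alpha)$ and $M=O(q^kT)$ now give $M=\Theta(2^{\rho n})$. So $|f(n)/n-\rho|=O(1/n)$ along the powers of~$2$, and $\rho$ is computable. So are $\beta=(k-\rho)/(k-1)$ and $\alpha=\beta/\rho$.
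\end{proof}

The remaining construction is that of \cite[Theorem 4.4]{BCH}, with the induction unrolled.

\begin{theorem}\label{thm:ppos}
If $\alpha,\beta$ are computable and $\beta=\alpha\rho$, then $(\alpha,\beta)\in\EXTp(k)$.
\end{theorem}

\begin{proof}
Both $f(n)=\lfloor\rho n\rfloor$ and $b=\lfloor\beta n\rfloor$ are computable functions of $n$ (consider rational and irrational coefficients separately), and $f$ is strictly increasing. Pad an input $x$ of length $f(n)$ with zeros to length $n+(k-1)(n-b)$. For $1\leq j\leq k$, let $x_j$ be the prefix of length $n+(j-1)(n-b)$ of the result. Put $\Gamma_1(x)=x_1$. For $j\geq2$, let $\Gamma_j(x)$ search for a program $p$ for $x_j$ with $|p|<n$, and output the string $p10\cdots0$ of length $n$. Whenever $\Gamma_j(x)$ is defined, $x_j$ can be computed from it and $j$.

Suppose that $C(x)\geq\alpha f(n)$. Let $j$ be the largest index for which $y=\Gamma_j(x)$ is defined. It suffices to show that $C(y)\geq\beta n-O(1)$. If $j=k$, then $x$ can be computed from $y$, so $C(y)\geq\alpha f(n)-O(1)=\beta n-O(1)$.

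If $j<k$, then $C(x_{j+1})\geq n$. Suppose that $C(y)=b-s$ with $s\geq1$. A shortest program for $y$, followed by the last $n-b$ bits of $x_{j+1}$, is a string of length $n-s$. From this string, $j$ and $s$, we recover $n$, then $b$, then the two parts of the string, and finally $x_{j+1}$. Hence $n\leq n-s+2\log s+O(1)$, and so $s=O(1)$.
\end{proof}

\end{document}
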